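\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\def\dimp{\dim_{\rm P}}
\def\dimh{\dim_{\rm H}}
\def\Dim{{\rm Dim}}
\def\uB{\hbox{${\rm B}$-$\overline{\dim}$}}
\def\Pim{\hbox{${\rm P}$-$\dim$}}
\def\R{{\mathbf R}}
\def\E{{\mathrm E}}
\def\P{{\mathrm P}}

\begin{document}

\title[Dimension Profiles of Arbitrary Sets]{Packing-Dimension Profiles of
Arbitrary Sets\\ and Fractional Brownian Images of Their Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X:\R^N\to\R^d$ be fractional Brownian motion of index $H$.
Khoshnevisan and Xiao (2008) proved that the packing dimension of the image
of a fixed analytic set $E$ is almost surely $H^{-1}\Pim_{Hd}E$, where
$\Pim_s$ is Howroyd's dimension profile.

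We prove that, outside one null set, \emph{every} set $E\subseteq\R^N$ has at
most countably many translates that violate this formula, and that their
losses of dimension add up to at most $(N/H-d)^+$. We find the exact
maximum of the total loss for each value of the profile. We also show that
analyticity can be dropped from the formula for a fixed set, and from the
packing-dimension projection theorem.
\end{abstract}

\section{Introduction}

The packing dimension $\dimp E$ of Tricot (1982) does not determine the
packing dimension of a typical projection, or of a random image, of $E$. The
missing information is carried by the \emph{packing dimension profiles}
$\Dim_sE$ of Falconer and Howroyd (1997) and $\Pim_sE$ of Howroyd (2001).

Let $X=\{X(t)\}_{t\in\R^N}$ be a $d$-dimensional fractional Brownian motion
with Hurst parameter $H\in(0,1)$, and write
\begin{equation}
 D(E):=\frac1H\,\Pim_{Hd}E .
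\end{equation}
Khoshnevisan and Xiao (2008) proved that for every analytic $E\subseteq\R^N$,
\begin{equation}\label{KX}
 \dimp X(E)=D(E)\qquad\text{a.s.}
\end{equation}
Xiao (1997) had obtained this formula with $\Dim_{Hd}$ in place of
$\Pim_{Hd}$, so they could conclude that the two profiles agree on analytic
sets. Later work includes a treatment by capacities (Falconer, 2017), fields
with drift (Balka, 2016), and a criterion for the image to have full
dimension (Angelini, 2026). In these works the image formulas concern one
Borel or analytic set, fixed in advance.

If $N\le Hd$, the null set in \eqref{KX} can be chosen independently of $E$;
see Kaufman (1969), Monrad and Pitt (1987) and Xiao (1993). If $N>Hd$, the
level sets of $X$ show that it cannot. Two substitutes are known in that case.
Balka and Peres (2017) characterized, for $N=d=1$, the analytic sets on all of
whose subsets $X$ multiplies packing dimension by $1/H$. Kaufman (1989) and Wu
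and Xiao (2007) proved that, outside one null set, the \emph{Hausdorff}
dimension of $X(E+t)$ takes its typical value for all Borel sets $E$ and
Lebesgue-almost all $t$; see also Balan\c{c}a (2015).

Our main result is a uniform version of \eqref{KX} for translates, in which
the exceptional set is far smaller than a Lebesgue-null set. Define the
\emph{loss} of a nonempty set $E$ at $t\in\R^N$ by
\begin{equation}
 \Delta(E,t):=D(E)-\dimp X(E+t),
\end{equation}
and for $D\ge0$ let
\begin{equation}\label{Phi}
 \Phi(D):=\min_{q=1,2,\ldots}
 \left\{(q-1)D+\left(\frac NH-qd\right)^+\right\}.
\end{equation}

\begin{theorem}\label{th:main}
With probability one, every nonempty set $E\subseteq\R^N$ satisfies
$\Delta(E,t)\ge0$ for all $t$, and
\begin{equation}\label{main}
 \sum_{t\in\R^N}\Delta(E,t)\le\Phi(D(E))\le\left(\frac NH-d\right)^+ .
\end{equation}
In particular, $\dimp X(E+t)=H^{-1}\Pim_{Hd}E$ for all but countably
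many $t$.
\end{theorem}

Here $E$ need not be measurable, and it may depend on the path. For $N\le Hd$
we recover the uniform theorem. For linear Brownian motion $\Phi(D)=D$ on
$[0,1]$. Thus a set that is collapsed to dimension zero, as the zero set is,
loses nothing at any other translate.

The bound is attained for every value of the profile, and ``countably many''
cannot be replaced by ``finitely many.''

\begin{theorem}\label{th:sharp}
Suppose $N>Hd$.
\begin{enumerate}
\item[(a)] For each $D\in(0,d]$ there is a.s.\ a compact set $E$ with
$D(E)=D$ and $\sum_t\Delta(E,t)=\Phi(D)$.
\item[(b)] For each finite or infinite sequence in $(0,d]$ with sum $N/H-d$
there is a.s.\ a compact set whose nonzero losses are exactly the terms of
that sequence.
\end{enumerate}
\end{theorem}

We do not classify the possible sequences of individual losses when $D(E)<d$.

Our last result removes analyticity from \eqref{KX} itself. Its proof applies
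equally to the orthogonal projections $P_V$ onto $m$-dimensional subspaces
$V$ of $\R^N$. We write $\gamma_{N,m}$ for the invariant probability measure
on these subspaces.

\begin{theorem}\label{th:all}
Let $E\subseteq\R^N$ be an arbitrary nonempty set. Then:
\begin{enumerate}
\item[(a)] $\dimp X(E)=H^{-1}\Pim_{Hd}E$ almost surely;
\item[(b)] if $1\le m<N$, then $\dimp(P_VE)=\Pim_mE$ for
$\gamma_{N,m}$-almost all $V$.
\end{enumerate}
\end{theorem}

For analytic sets, (b) is due to Falconer and Howroyd (1997) and Howroyd
(2001). For arbitrary sets, Lutz and Stull (2024) and Orponen (2021) proved
the weaker bound $\dimp(P_VE)\ge\min(m,\dimh E)$, and Orponen remarked that
bounds of Falconer--Howroyd type had not been investigated for such sets.
Under the continuum hypothesis the Hausdorff analogue of (b) is false (Davies,
1979).

The choice of profile matters in Theorem \ref{th:all}. The profile $\Dim_sE$
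is defined through measures with compact support in $E$, so it vanishes on a
Bernstein set. Such a set has $\Pim_sE=\min(s,N)$, because it is not meager.
Hence the identity $\Pim_s=\Dim_s$ does not extend to all sets, and it is
Howroyd's profile that continues to govern images and projections.

Section 2 collects what we need about profiles. Sections 3, 4 and 5 prove the
three theorems in turn. The letter $K$ stands for finite positive constants,
not always the same one. Probability spaces are complete, and logarithms are
to base $2$.

\section{Dimension Profiles}

\subsection{Box and Packing Dimension Profiles}
For $s,r>0$ and a finite measure $\mu$ on $\R^N$, put
$\psi_s(x):=\min(1,|x|^{-s})$ and
\[
 F_s^\mu(x,r):=\int\psi_s\left(\frac{x-y}r\right)\mu(dy).
\]
For a nonempty bounded set $E$ let
\begin{equation}
 Z_s(r;E):=\inf_\mu\max_{x\in{\rm supp}\,\mu}F_s^\mu(x,r),\qquad
 \uB_sE:=\limsup_{r\downarrow0}\frac{\log Z_s(r;E)}{\log r},
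\end{equation}
where $\mu$ runs over the finitely supported probability measures on $E$. Note
that $Z_s(r;E)$ is nondecreasing in $r$. For any nonempty set $E$,
\begin{equation}\label{reg}
 \Pim_sE:=\inf\Big\{\sup_k\uB_sE_k:\ E\subseteq\bigcup_{k=1}^\infty E_k,\
 E_k\text{ bounded}\Big\}.
\end{equation}
This is one of Howroyd's equivalent definitions; see Khoshnevisan and Xiao
(2008, Section 2). The profile is translation invariant and countably stable.
Replacing $\uB_s$ in \eqref{reg} by the upper box dimension $\uB$ gives
$\dimp E$.

Howroyd (2001) showed that $\uB_s=\uB$ for $s\ge N$, and that $Z_s(r;E)$ is
also the infimum of $\int F_s^\mu(x,r)\,\mu(dx)$ over the same measures. By
continuity of $\psi_s$, this last infimum may be taken over all probability
measures on $\overline E$. These facts give the standard inequalities
\begin{equation}\label{sandwich}
 \min(s,\dimh E)\le\Pim_sE\le\min(s,\dimp E).
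\end{equation}
For the left one, apply Frostman's lemma to the closures of the sets $E_k$ and
use $\psi_s(x)\le|x|^{-\beta}$ for $\beta\le s$.

\subsection{Two Elementary Estimates}
The first lemma is known (Falconer, 2017, Section 3). We include its short
proof.

\begin{lemma}\label{lem:holder}
Let $H\in(0,1]$, and let $f:\R^N\to\R^d$ be locally H\"older of every order
$\alpha<H$. Then $\dimp f(E)\le H^{-1}\Pim_{Hd}E$ for all nonempty $E$.
\end{lemma}

\begin{proof}
Let $E$ be bounded and $r<1/2$. Suppose that $x_1,\dots,x_M\in E$ have
$r$-separated images. For each $j$,
\[
 \sum_k\psi_{Hd}\left(\frac{x_j-x_k}{r^{1/\alpha}}\right)
 \le K\sum_k\psi_d\left(\frac{f(x_j)-f(x_k)}r\right)\le K\log(1/r).
\]
Thus $Z_{Hd}(r^{1/\alpha};E)\le K\log(1/r)/M$, and so
$\uB f(E)\le\alpha^{-1}\uB_{Hd}E$. Let $\alpha\uparrow H$ and use \eqref{reg}.
\end{proof}

\begin{lemma}\label{lem:dual}
If $w$ is a nonzero finite measure and $F_s^w(x,r)\ge\beta$ for all $x\in E$,
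then $Z_s(r;E)\ge2^{-s}\beta/w(\R^N)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a finitely supported probability measure on $E$. If $x$ is a
point of its support nearest to $y\in\R^N$, then
$F_s^\mu(y,r)\le2^sF_s^\mu(x,r)$. Hence
\[
 \beta\le\int F_s^w(x,r)\,\mu(dx)=\int F_s^\mu(y,r)\,w(dy)
 \le2^sw(\R^N)\max_{x\in{\rm supp}\,\mu}F_s^\mu(x,r).\qedhere
\]
\end{proof}

\subsection{Cubes}
Put $\kappa:=N/H$ and $h_a:=2^{-\lceil a/H\rceil}$ for $a=0,1,\ldots$\,. A
\emph{time cube of level $a$} is a half-open dyadic cube of side $h_a$ in
$[0,1)^N$. It contains at most $2^N2^{\kappa(b-a)}$ time cubes of level
$b\ge a$. The \emph{corner} of a cube is its vertex with least coordinates. A
\emph{value cube of level $a$} is a half-open dyadic cube of side $2^{-a}$ in
$\R^d$. We write $Q_a(x)$ and $R_a(y)$ for the time and value cubes of level
$a$ that contain $x$ and $y$.

\section{Proof of Theorem \ref{th:main}}

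The coordinates $X_1,\dots,X_d$ of $X$ are independent centered Gaussian
fields with $X(0)=0$ and $\E|X_j(s)-X_j(t)|^2=|s-t|^{2H}$. Besides
stationarity of the increments, we use two classical facts. First, almost
surely, on each bounded set,
\begin{equation}\label{modulus}
 |X(s)-X(t)|\le K|s-t|^H\sqrt{\log(2+1/|s-t|)}
\end{equation}
with a random $K$ (Kahane, 1985, Chapter 18). Second, $X$ is strongly locally
nondeterministic (Pitt, 1978, Lemma 7.1). That is, there is $c=c(N,H)>0$ such
that, with $s_0:=0$,
\begin{equation}\label{SLND}
 {\rm Var}\big(X_1(t)\mid X_1(s_1),\dots,X_1(s_p)\big)
 \ge c\min_{0\le j\le p}|t-s_j|^{2H}.
\end{equation}

Combining such estimates with high moments and a union bound is the method of
Kaufman (1969) and of Monrad and Pitt (1987). Here the union bound will range
over all small \emph{families} of cubes. This is affordable at any scale where
a set occupies many more cubes than its images do.

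Fix integers $J,L\ge1$ and a rational $\rho\in(0,1)$, and let $U:=[0,\rho)^N$.
Call $(t_1,\dots,t_J)$ \emph{admissible} if $t_i\in[1,L]^N$ and
$|t_i-t_j|\ge4\sqrt N\rho$ for $i\ne j$. Constants may depend on $J,L,\rho$.

\begin{lemma}\label{lem:gauss}
Suppose that $0,s_1,\dots,s_p$ are at mutual distances at least $\rho h_a$.
Let $B_j\subseteq\R^d$ be Borel sets whose Lebesgue measures satisfy
$|B_j\cap R|\le\vartheta_j|R|$ for every value cube $R$ of level $a$. Then
\[
 \P\{X(s_j)\in B_j\text{ for all }j\le p\}\le\prod_{j=1}^p(K\vartheta_j),
\]
where $K$ depends only on $N,d,H,\rho$.
\end{lemma}

\begin{proof}
By \eqref{SLND}, given $X(s_1),\dots,X(s_{j-1})$, the vector $X(s_j)$ has a
Gaussian density $\varphi$ with independent coordinates of variance at least
$K^{-1}2^{-2a}$. Therefore $\sum_R|R|\sup_R\varphi\le K$, whatever the mean
is. It follows that $\int_{B_j}\varphi\le K\vartheta_j$.
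\end{proof}

The next lemma is the only other probabilistic step.

\begin{lemma}\label{lem:cover}
Almost surely the following holds for all large $n$. Let
$0\le a'\le a\le b\le n$ and $M\ge1$ be integers, let $(t_i)$ be admissible,
and let $I\subseteq\{1,\dots,J\}$ and $A\subseteq U$. Suppose that:
\begin{enumerate}
\item[(i)] $A$ meets at most $M$ time cubes of level $a'$;
\item[(ii)] for each $i\in I$, the set $X(A+t_i)$ meets at most $M$ value
cubes of level $b$, and at most $c_i$ of these lie in any one value cube of
level $a$.
\end{enumerate}
Then $A$ can be covered by at most $3^NMn^2$ time cubes of level $a$ together
with at most
\begin{equation}\label{W}
 W:=n^{2dJ+1}\,M\,2^{\kappa(b-a')}\prod_{i\in I}\left(c_i2^{-d(b-a)}\right)
\end{equation}
time cubes of level $b$.
\end{lemma}

\begin{proof}
Given $n$ and $M$, a \emph{configuration} consists of:
\begin{itemize}
\item the integers $a',a,b$ and the set $I$;
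\item points $\tau_1,\dots,\tau_J\in h_n{\mathbf Z}^N\cap[1,L]^N$ at mutual
distances at least $2\sqrt N\rho$;
\item a family $\mathscr G$ of at most $M$ time cubes of level $a'$;
\item for each $i\in I$, a nonempty family $\mathscr F_i$ of at most $M$ value
cubes of level $b$ that meet $[-n,n]^d$.
\end{itemize}
There are at most $2^{KnM}$ configurations. Fix one. Let $c_i$ be the largest
number of members of $\mathscr F_i$ in a value cube of level $a$, and define
$W$ by \eqref{W}. Let $B_i$ be the closed $n2^{-b}$-neighborhood of
$\bigcup\mathscr F_i$. A value cube $R$ of level $a$ is within distance
$n2^{-b}$ of at most $Kn^dc_i$ members of $\mathscr F_i$. Hence
\begin{equation}\label{density}
 |B_i\cap R|\le Kn^{2d}c_i2^{-d(b-a)}|R| .
\end{equation}

Say that a time cube $Q$ of level $b$ is \emph{hit} if
$Q\subseteq\bigcup\mathscr G$, its corner $x_Q$ lies in $U$, and
$X(x_Q+\tau_i)\in B_i$ for all $i\in I$. Say that a sequence of such cubes is
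\emph{spread} if their ancestors of level $a$ have pairwise disjoint closures.
Let $p:=Mn^2$, and let $S$ be the number of spread sequences of $p$ hit cubes.

For a spread sequence with corners in $U$, the origin and the points
$x_Q+\tau_i$ are at mutual distances at least $\rho h_a$. Also
$\bigcup\mathscr G$ contains at most $2^NM2^{\kappa(b-a')}$ cubes of level
$b$. By Lemma \ref{lem:gauss} and \eqref{density},
\[
 \E S\le(KW/n)^p\le(W/2)^p
\]
for large $n$. Thus $\P\{S>W^p\}\le2^{-Mn^2}$. The sum of $2^{KnM-Mn^2}$ over
all $M\ge1$ and all large $n$ is finite. So, almost surely, for all large $n$
we have $S\le W^p$ for every $M$ and every configuration.

By \eqref{modulus} we may also assume that $n$ is so large that $h_n\le\rho$,
that $|X|\le n$ on $[1,L+1]^N$, and that on this cube
\[
 |s-s'|\le2\sqrt Nh_b\quad\Longrightarrow\quad|X(s)-X(s')|\le n2^{-b}
 \qquad(0\le b\le n).
\]

Now let $A\ne\varnothing$ be as in the statement. Round the coordinates of
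$t_i$ down to get $\tau_i\in h_n{\mathbf Z}^N$, and let $\mathscr G$ and
$\mathscr F_i$ be the families in (i) and (ii). This is a configuration, and
we may assume that the $c_i$ are the numbers attached to it. Every time cube
of level $b$ that meets $A$ is hit.

Suppose that the asserted cover does not exist, and choose $p$ cubes of level
$b$ one after another. At each step, delete from $A$ the cubes of level $a$
that equal or touch an ancestor, at that level, of a cube already chosen.
Fewer than $3^Np$ cubes are deleted, so what remains of $A$ meets more than
$W$ cubes of level $b$. Any of them can be chosen next. Hence $S>W^p$, a
contradiction.
\end{proof}

We now derive a box-dimension form of \eqref{main}.

\begin{proposition}\label{pr:box}
Almost surely the following holds. If $E\subseteq U$, if $(t_i)$ is
admissible, and if the positive numbers $D,\gamma_1,\dots,\gamma_J$ satisfy
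\[
 \uB_{Hd}E>HD\qquad\text{and}\qquad\uB X(E+t_i)<\gamma_i\quad(1\le i\le J),
\]
then $\sum_{i=1}^J(D-\gamma_i)\le\Phi(D)$.
\end{proposition}

\begin{proof}
Fix a path for which Lemma \ref{lem:cover} holds. Fix integers $q\ge1$ and
$m\ge2$, and put
\[
 \eta:=\frac D{m+1},\qquad\theta:=\frac\eta m .
\]
In this proof, constants may depend on all of these data but not on $n$.

\emph{Step 1: Counting functions.}
There is $\varepsilon>0$ such that, for infinitely many $n$, some finitely
supported probability measure $\mu$ on $E$ satisfies
$F_{Hd}^\mu(x,2^{-n/H})\le2^{-(D+\varepsilon)n}$ on its support. Take such an
$n$, large. For $x\in{\rm supp}\,\mu$ and $0\le a\le n$ put
$f_x(a):=-\log\mu(Q_a(x))$. Then $f_x$ is nondecreasing and $f_x(0)=0$. Since
$F_{Hd}^\mu(x,2^{-n/H})\ge K^{-1}2^{-d(n-a)}\mu(Q_a(x))$, we have
\begin{equation}\label{f}
 f_x(a)\ge Dn-d(n-a).
\end{equation}
Let $\nu_i$ be a probability measure that gives equal masses to the value
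cubes of level $n$ that meet $X(E+t_i)$, and no mass to the others. Put
\[
 g_{i,x}(a):=\left\lfloor-\log\nu_i\big(R_a(X(x+t_i))\big)\right\rfloor .
\]
This is nondecreasing in $a$, and takes values in $[0,\gamma_in]$.

\emph{Step 2: Choice of scales.}
For $0\le j<m^2$ let $\alpha_j(x)$ be the least $a$ with $f_x(a)>j\theta n$.
By \eqref{f}, $1\le\alpha_j(x)\le n$. The list of all the integers
$\alpha_j(x)$, $g_{i,x}(\alpha_j(x))$ and $g_{i,x}(n)$ takes at most $n^K$
values. It is therefore constant on a set $A\subseteq{\rm supp}\,\mu$ with
$\mu(A)\ge n^{-K}$. We drop $x$ from the notation for these constants.

By averaging, some $j_0\in\{1,\dots,m-1\}$ satisfies
\begin{equation}\label{gaps}
 \sum_{k=0}^{m-1}\left(\alpha_{km+j_0}-\alpha_{km+j_0-1}\right)
 \le\frac n{m-1}.
\end{equation}
Put $a_m:=n$, and for $0\le k<m$ put
\[
 a_k:=\alpha_{km+j_0},\qquad a_k':=\alpha_{km+j_0-1}-1,\qquad
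 \lambda_k:=k\eta+(j_0-1)\theta .
\]
For $x\in A$ and $0\le k<m$ we then have
\begin{equation}\label{three}
 f_x(a_k')\le\lambda_kn,\qquad f_x(a_k)\ge(\lambda_k+\theta)n,\qquad
 f_x(a_{k+1})\ge(\lambda_k+\eta)n .
\end{equation}
For $k=m-1$, the last inequality follows from \eqref{f} and
$\lambda_{m-1}+\eta\le D$.

Write $u_k:=a_k/n$, $\ell_k:=u_{k+1}-u_k$ and $y_{i,k}:=g_i(a_k)/n$. For $k<m$
we have $f_x(a_k-1)\le(k+1)\eta n$. Together with \eqref{f} this gives
\begin{equation}\label{profile}
 k\eta+d(1-u_k)\ge m\eta-d/n\qquad(0\le k\le m),
\end{equation}
the case $k=m$ being trivial.

\emph{Step 3: A bound for each step.}
Say that $i$ is \emph{compressed at step $k$} if $y_{i,k+1}\le\lambda_k$. We
claim that every set $I$ of indices compressed at step $k$, including the
empty set, satisfies
\begin{equation}\label{budget}
 \sum_{i\in I}\big(d\ell_k-(y_{i,k+1}-y_{i,k})\big)\le\kappa\ell_k-\eta+e_k,
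\end{equation}
where $e_k:=\big(\kappa(a_k-a_k')+K\log n\big)/n>0$.

To see this, apply Lemma \ref{lem:cover} to $A$ with
$(a',a,b)=(a_k',a_k,a_{k+1})$ and
\[
 M=\lceil2^{\lambda_kn+1}\rceil,\qquad c_i=2^{g_i(b)-g_i(a)+1}.
\]
Condition (i) follows from the first inequality in \eqref{three}. A value cube
of level $b$ that meets $X(A+t_i)$ has $\nu_i$-mass at least $2^{-g_i(b)-1}$,
and its ancestor of level $a$ has mass at most $2^{-g_i(a)}$. This gives (ii),
because $g_i(b)\le\lambda_kn$. The lemma and the other two inequalities in
\eqref{three} yield
\[
 n^{-K}\le\mu(A)\le3^NMn^22^{-(\lambda_k+\theta)n}+W2^{-(\lambda_k+\eta)n}.
\]
The first term on the right is exponentially small in $n$, so the second is at
least $n^{-K}/2$. Taking logarithms proves \eqref{budget}. By \eqref{gaps},
\begin{equation}\label{errors}
 \sum_{k<m}e_k\le\frac\kappa{m-1}+o(1)\qquad(n\to\infty).
\end{equation}

\emph{Step 4: Summation.}
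Define $z_0:=0$ and $z_{k+1}:=\min\{(k+1)\eta,\ z_k+d\ell_k\}$, and put
$\phi_k:=z_{k+1}-z_k$. Then $z_k\le k\eta$ and $0\le\phi_k\le d\ell_k$.
Moreover, for each $k$,
\begin{equation}\label{either}
 \phi_k=d\ell_k\qquad\text{or}\qquad\phi_k\ge\eta .
\end{equation}
Since $z_m=\min_{0\le k\le m}\{k\eta+d(1-u_k)\}$, \eqref{profile} shows that
$z_m\ge m\eta-d/n$.

Let $k_i\in\{0,\dots,m\}$ be least such that $i$ is compressed at every step
$k$ with $k_i\le k<m$. Then $y_{i,k_i}\ge z_{k_i}-\eta$. This is clear if
$k_i=0$, and otherwise $y_{i,k_i}>\lambda_{k_i-1}\ge(k_i-1)\eta$. As
$y_{i,m}\le\gamma_i$, telescoping gives
\begin{equation}\label{tele}
 \sum_{i=1}^J(z_m-\gamma_i)\le J\eta+\sum_{k<m}G_k,\qquad
 G_k:=\sum_{i:\,k_i\le k}\big(\phi_k-(y_{i,k+1}-y_{i,k})\big).
\end{equation}
We claim that
\begin{equation}\label{G}
 G_k\le(\kappa-qd)^+\ell_k+q\phi_k-\eta+e_k .
\end{equation}
Let $J_k$ be the number of $i$ with $k_i\le k$. By \eqref{budget},
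\[
 G_k\le\kappa\ell_k-\eta+e_k-J_k(d\ell_k-\phi_k).
\]
If $J_k\ge q$ or $\phi_k=d\ell_k$, we may replace $J_k$ by $q$ here, and
\eqref{G} follows. Otherwise $J_k\le q-1$, and $\phi_k\ge\eta$ by
\eqref{either}. Then $G_k\le J_k\phi_k\le q\phi_k-\eta$, which again gives
\eqref{G}.

Now $\sum_k\ell_k\le1$ and $\sum_k\phi_k=z_m\le m\eta\le D$. From
\eqref{errors}, \eqref{tele} and \eqref{G} we obtain
\[
 \sum_{i=1}^J(m\eta-\gamma_i)\le
 J\eta+(\kappa-qd)^++(q-1)D+\frac\kappa{m-1}+o(1).
\]
Let $n\to\infty$ along the chosen sequence, then let $m\to\infty$, and finally
minimize over $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $v:=(1,\dots,1)$. For each integer $k\ge0$ the field
$X^{(k)}:=X(\cdot-kv)-X(-kv)$ has the law of $X$. Fix a path for which
\eqref{modulus} holds, and for which Proposition \ref{pr:box} holds for every
$X^{(k)}$ and every $(J,L,\rho)$. These are countably many almost sure
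conditions. Lemma \ref{lem:holder} shows that $\Delta(E,t)\ge0$ for all $E$
and $t$. In particular there is nothing more to prove when $D(E)=0$.

Let $t_1,\dots,t_J$ be distinct, let $0<D<D(E)$, and let
$\gamma_i>\dimp X(E+t_i)$. Choose a rational $\rho\in(0,1)$ such that
$4\sqrt N\rho\le|t_i-t_j|$ for $i\ne j$. Cover each $X(E+t_i)$ by countably
many sets of upper box dimension less than $\gamma_i$. Intersect the preimages
of these sets with one another and with the cubes of a grid of mesh $\rho$.
This writes $E$ as a countable union of sets $E'$, each contained in a
translate $z+U$ of $U$, such that $\uB X(E'+t_i)<\gamma_i$ for all $i$.

By \eqref{reg}, one of these sets has $\uB_{Hd}E'>HD$. For suitable $k$ and
$L$ the points $t_i+z+kv$ are admissible. Proposition \ref{pr:box}, applied to
$X^{(k)}$ and $E'-z$, gives $\sum_i(D-\gamma_i)\le\Phi(D)\le\Phi(D(E))$. Let
$D\uparrow D(E)$ and $\gamma_i\downarrow\dimp X(E+t_i)$, and take the supremum
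over all finite sets $\{t_1,\dots,t_J\}$. This proves the first inequality in
\eqref{main}. The second is the case $q=1$ of \eqref{Phi}.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}

The extremal sets are intersections of translated preimages of fractal
percolation sets. We estimate their dimensions by the second-moment method, as
in Hawkes (1981) and Peres (1996). Let $t_i:=(3i,\dots,3i)$ for $i\ge1$.

\begin{proposition}\label{pr:perc}
Let $(\delta_i)$ be a finite or infinite sequence in $(0,d]$ with
$\delta:=\sum_i\delta_i<\kappa$. Almost surely there is a compact set $E$ with
$\dimh E=\dimp E=N-H\delta$ and $\dimp X(E+t_i)\le d-\delta_i$ for all $i$.
\end{proposition}

\begin{proof}
For $m\ge0$ put $\pi_{i,m}:=2^{-m\delta_i}$ if $\delta_i<d$, and
$\pi_{i,m}:=2^{-md}(1+m/3)^2$ if $\delta_i=d$. These numbers decrease in $m$
from $\pi_{i,0}=1$, and $\prod_i\pi_{i,m}>0$. For $x,y\in[0,1]^N$ let
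$m_i=m_i(x,y)$ be the number of levels $m\ge1$ at which $X(x+t_i)$ and
$X(y+t_i)$ lie in the same value cube. Set
$\Gamma(x,y):=\prod_i\pi_{i,m_i}^{-1}$, with $\pi_{i,\infty}:=0$. We first
show that
\begin{equation}\label{Gamma}
 \E\,\Gamma(x,y)\le K|x-y|^{-H\delta}.
\end{equation}

Put $\sigma:=|x-y|^H\le N^{H/2}$. Condition on $X(x+t_j)$ for $j<i$ and on
$X(y+t_j)$ for $j\le i$. By \eqref{SLND}, the conditional density of
$X(x+t_i)$ is at most $K\sigma^{-d}$. The conditional expectation of
$\pi_{i,m_i}^{-1}$ is therefore at most
\[
 1+\sum_{m\ge1}\pi_{i,m}^{-1}\min\left(1,K2^{-md}\sigma^{-d}\right)
 \le K_i\,\sigma^{-\delta_i}.
\]
When $\delta_i\le1/2$, Jensen's inequality and this bound for the exponent
$1/2$ allow us to take $K_i=K^{2\delta_i}$. This applies to all but finitely
many $i$, so $\prod_iK_i<\infty$. Successive conditioning proves
\eqref{Gamma}. Hence, almost surely,
\begin{equation}\label{energy}
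 \int_{[0,1]^N}\int_{[0,1]^N}\frac{\Gamma(x,y)}{|x-y|^\beta}\,dx\,dy<\infty
 \qquad\text{for all }0\le\beta<N-H\delta .
\end{equation}

Fix a path that satisfies \eqref{modulus} and \eqref{energy}. All remaining
probabilities refer to the following auxiliary experiment. Independently for
each $i$, each $m\ge1$ and each value cube of level $m$, declare the cube
\emph{$i$-open} with probability $\pi_{i,m}/\pi_{i,m-1}$. Let $B_{i,m}$ be the
set of points whose value cubes of levels $1,\dots,m$ are all $i$-open. Put
\[
 B_i:=\bigcap_m\overline{B_{i,m}},\qquad
 E:=\{x\in[0,1]^N:\ X(x+t_i)\in B_i\text{ for all }i\}.
\]
The set $E$ is compact.

In a bounded region, the expected number of cubes of level $m$ in $B_{i,m}$ is
at most $K2^{md}\pi_{i,m}$. By Markov's inequality and the Borel--Cantelli
lemma, $\dimp B_i\le d-\delta_i$ a.s. Next, by \eqref{modulus}, the image
under $X(\cdot+t_i)$ of a closed time cube of level $m$ meets at most
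$K_i'm^d$ closed value cubes of level $m$. For each finite $J$, the time cube
therefore meets $E$ with probability at most
$\prod_{i\le J}K_i'm^d\pi_{i,m}$. The same argument now gives
$\uB E\le N-H\sum_{i\le J}\delta_i$ a.s. Hence $\dimp E\le N-H\delta$.

Finally, the measures
\[
 \mu_m(dx):=\prod_i\Big(\pi_{i,m}^{-1}\,
 {\mathbf 1}_{B_{i,m}}(X(x+t_i))\Big)\,dx\qquad(x\in[0,1]^N)
\]
form a nonnegative martingale of mean total mass one. They converge weakly,
almost surely, to a measure $\mu$ carried by $E$. The product of the densities
of $\mu_m$ at $x$ and $y$ has expectation
$\prod_i\pi_{i,\min(m,m_i)}^{-1}\le\Gamma(x,y)$. By \eqref{energy} with
$\beta=0$, the total masses are bounded in $L^2$, so $\mu\ne0$ with positive
probability. By \eqref{energy}, Fatou's lemma and lower semicontinuity of
energy, $\mu$ a.s.\ has finite $\beta$-energy for all $\beta<N-H\delta$. Thus
$\dimh E\ge N-H\delta$ with positive probability, and some outcome of the
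experiment has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Suppose that $0<D\le d$ and $\sum_i\delta_i=\kappa-D$. By \eqref{sandwich},
the set of Proposition \ref{pr:perc} satisfies
\begin{equation}\label{losses}
 D(E)=D,\qquad\Delta(E,t_i)\ge D-d+\delta_i .
\end{equation}
For $D=d$ these lower bounds add up to $\kappa-d$. Theorem \ref{th:main} then
forces equality in each of them, and forces all other losses to vanish. This
proves (b).

For (a), write $\kappa=kd+\lambda$, where $k\ge1$ is an integer and
$0\le\lambda<d$. Then $\Phi(D)=(k-1)D+\min(D,\lambda)$. If $D\le\lambda$, take
$\delta_1=\dots=\delta_k=d$ and $\delta_{k+1}=\lambda-D$. If $D>\lambda$, take
$\delta_1=\dots=\delta_{k-1}=d$ and $\delta_k=d-D+\lambda$. Omit the last term
if it is zero. In both cases $\sum_i\delta_i=\kappa-D$, and \eqref{losses}
gives $\sum_{i\le k}\Delta(E,t_i)\ge\Phi(D)$. Theorem \ref{th:main} supplies
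the reverse inequality for the total loss.
\end{proof}

\section{Proof of Theorem \ref{th:all}}

Theorem \ref{th:all}(a) cannot be deduced from Theorem \ref{th:main} by
Fubini's theorem, since no measurability is available. We argue instead by
repeatedly increasing the weight of the points that are not yet accounted for.
The device resembles boosting (Freund and Schapire, 1997), and it was
suggested by the use of oracles in Lutz and Stull (2024).

\begin{proposition}\label{pr:boost}
Let $s>0$ and $H\in(0,1]$. Let $Y:\R^N\to\R^d$ be a random field that is a.s.\
locally H\"older of every order less than $H$, and suppose that
\begin{equation}\label{small}
 \P\{|Y(x)-Y(y)|\le r\}\le K\psi_s\left(\frac{x-y}{r^{1/H}}\right)
 \qquad(x,y\in\R^N,\ r>0).
\end{equation}
Then every nonempty set $E\subseteq\R^N$ satisfies
$\dimp Y(E)\ge H^{-1}\Pim_sE$ a.s.
\end{proposition}

\begin{proof}
By countable stability and translation, we may assume that
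$E\subseteq[0,1)^N$. Fix $\gamma>0$, and suppose that
\[
 \mathscr B:=\{\omega:\ \dimp Y_\omega(E)<\gamma\}
\]
is not contained in a null set. It suffices to prove that
$\Pim_sE\le H(\gamma+3\varepsilon)$ for every $\varepsilon>0$.

Put $r_n:=2^{-n/H}$. Let $\Lambda_n$ be the set of corners of the time cubes
of level $n$, and let $x_n$ denote the corner of $Q_n(x)$. A \emph{weight} is
a sequence $w=(w_n)$ of measures on the sets $\Lambda_n$ whose total masses
are bounded. Define
\[
 T_n(w):=\left\{z\in\Lambda_n:\
 F_s^{w_n}(z,r_n)\le2^{-(\gamma+3\varepsilon)n}\right\}
\]
and
\[
 S_n:=(w_n\times w_n)\left\{(z,z')\in T_n(w)^2:\
 |Y(z)-Y(z')|\le2^{-n}\right\}.
\]
By \eqref{small}, $\E S_n\le K2^{-(\gamma+3\varepsilon)n}$. Hence, almost
surely, $S_n\le2^{-(\gamma+2\varepsilon)n}$ for all large $n$. For any given
weight $w$ we can therefore pick $\omega\in\mathscr B$ that has this property
and the H\"older property.

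With this $\omega$, any subset of $E$ splits into countably many sets $C$ with
$\uB Y_\omega(C)<\gamma$. Let $C_n:=\{x_n:x\in C\}$. For each
$\varepsilon'>0$ and all large $n$, the set $Y_\omega(C_n)$ lies within
$2^{-(1-\varepsilon')n}$ of $Y_\omega(C)$. Taking $\varepsilon'$ small, we see
that for large $n$ it is covered by at most $2^{\gamma n}$ sets of diameter at
most $2^{-n}$. The Cauchy--Schwarz inequality gives
\[
 w_n\big(C_n\cap T_n(w)\big)^2\le2^{\gamma n}S_n\le2^{-2\varepsilon n}
\]
for large $n$. Consequently
\begin{equation}\label{update}
 w_n':=w_n+2^{\varepsilon n}\,w_n\big|_{C_n\cap T_n(w)}
\end{equation}
is again a weight. We attach it to the piece $C$.

Start with the set $E$ and the weight $w^0$ for which $w_n^0$ is the uniform
probability measure on $\Lambda_n$. Split $E$ as above, then split each piece
using its own weight and a new choice of $\omega$, and so on. Stop after $k$
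rounds, where $k\varepsilon>\kappa$. Now $E$ is a countable union of pieces.
Each piece $C$ comes with the weights $w^0\le w^1\le\dots\le w^k$ of its
ancestors and of itself.

Let $x\in C$. If $x_n\in T_n(w^j)$ for every $j<k$, then \eqref{update} gives
\[
 w_n^k(\{x_n\})\ge2^{k\varepsilon n}/\#\Lambda_n
 \ge2^{-N}2^{(k\varepsilon-\kappa)n}.
\]
Since $w^k$ has bounded total masses, this is impossible once $n$ exceeds a
bound that does not depend on $x$. For such $n$, then, $x_n\notin T_n(w^j)$
for some $j<k$. As $w^k\ge w^j$ and $|x-x_n|\le\sqrt Nr_n$, it follows that
\[
 F_s^{w_n^k}(x,r_n)\ge K^{-1}2^{-(\gamma+3\varepsilon)n}
 \qquad\text{for all }x\in C.
\]
By Lemma \ref{lem:dual} and the monotonicity of $Z_s(\cdot\,;C)$, we have
$\uB_sC\le H(\gamma+3\varepsilon)$. Now \eqref{reg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Both upper bounds follow from Lemma \ref{lem:holder}; in (b) we take $H=1$ and
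identify $V$ with $\R^m$. Fractional Brownian motion satisfies \eqref{small}
with $s=Hd$, because $X(x)-X(y)$ has density at most $|x-y|^{-Hd}$. The random
map $P_V:\R^N\to\R^N$ satisfies \eqref{small} under $\gamma_{N,m}$, with $H=1$
and $s=m$ (Mattila, 1995, Lemma 3.11). Proposition \ref{pr:boost} gives both
lower bounds.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{An} Angelini, N. (2026). A threshold for full packing dimension of
H\"older images of sets and measures. arXiv:2609.11301.

\bibitem{Bc} Balan\c{c}a, P. (2015). Image sets of fractional Brownian sheets.
arXiv:1507.08466.

\bibitem{Ba} Balka, R. (2016). Packing dimension of images and graphs of
Gaussian random fields with drift. arXiv:1610.06474.

\bibitem{BP} Balka, R. and Peres, Y. (2017). Uniform dimension results for
fractional Brownian motion. \emph{J. Fractal Geom.} {\bf 4}, 147--183.

\bibitem{Da} Davies, R. O. (1979). Two counterexamples concerning Hausdorff
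dimensions of projections. \emph{Colloq. Math.} {\bf 42}, 53--58.

\bibitem{Fa} Falconer, K. J. (2017). A capacity approach to box and packing
dimensions of projections and other images. arXiv:1711.05316.

\bibitem{FH} Falconer, K. J. and Howroyd, J. D. (1997). Packing dimensions of
projections and dimension profiles. \emph{Math. Proc. Cambridge Philos. Soc.}
{\bf 121}, 269--286.

\bibitem{FS} Freund, Y. and Schapire, R. E. (1997). A decision-theoretic
generalization of on-line learning and an application to boosting.
\emph{J. Comput. System Sci.} {\bf 55}, 119--139.

\bibitem{Ha} Hawkes, J. (1981). Trees generated by a simple branching process.
\emph{J. London Math. Soc.} {\bf 24}, 373--384.

\bibitem{Ho} Howroyd, J. D. (2001). Box and packing dimensions of projections
and dimension profiles. \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 130},
135--160.

\bibitem{Kh} Kahane, J.-P. (1985). \emph{Some Random Series of Functions}, 2nd
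ed. Cambridge University Press.

\bibitem{K69} Kaufman, R. (1969). Une propri\'et\'e m\'etrique du mouvement
brownien. \emph{C. R. Acad. Sci. Paris} {\bf 268}, 727--728.

\bibitem{K89} Kaufman, R. (1989). Dimensional properties of one-dimensional
Brownian motion. \emph{Ann. Probab.} {\bf 17}, 189--193.

\bibitem{KhX} Khoshnevisan, D. and Xiao, Y. (2008). Packing-dimension profiles
and fractional Brownian motion. \emph{Math. Proc. Cambridge Philos. Soc.}
{\bf 145}, 205--213. arXiv:0705.0135.

\bibitem{LS} Lutz, N. and Stull, D. M. (2024). Projection theorems using
effective dimension. \emph{Inform. and Comput.} {\bf 297}, 105137.
arXiv:1711.02124.

\bibitem{Ma} Mattila, P. (1995). \emph{Geometry of Sets and Measures in
Euclidean Spaces}. Cambridge University Press.

\bibitem{MP} Monrad, D. and Pitt, L. D. (1987). Local nondeterminism and
Hausdorff dimension. In \emph{Seminar on Stochastic Processes, 1986},
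163--189. Birkh\"auser.

\bibitem{Or} Orponen, T. (2021). Combinatorial proofs of two theorems of Lutz
and Stull. \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 171}, 503--514.

\bibitem{Pe} Peres, Y. (1996). Intersection-equivalence of Brownian paths and
certain branching processes. \emph{Comm. Math. Phys.} {\bf 177}, 417--434.

\bibitem{Pi} Pitt, L. D. (1978). Local times for Gaussian vector fields.
\emph{Indiana Univ. Math. J.} {\bf 27}, 309--330.

\bibitem{Tr} Tricot, C. (1982). Two definitions of fractional dimension.
\emph{Math. Proc. Cambridge Philos. Soc.} {\bf 91}, 57--74.

\bibitem{WX} Wu, D. and Xiao, Y. (2007). Dimensional properties of fractional
Brownian motion. \emph{Acta Math. Sin. (Engl. Ser.)} {\bf 23}, 613--622.

\bibitem{X93} Xiao, Y. (1993). Uniform packing dimension results for
fractional Brownian motion. In \emph{Probability and Statistics: Rencontres
Franco-Chinoises}, 211--219. World Scientific.

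\bibitem{X97} Xiao, Y. (1997). Packing dimension of the image of fractional
Brownian motion. \emph{Statist. Probab. Lett.} {\bf 33}, 379--387.

\end{thebibliography}
\end{document}
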